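\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\Cox}{\hfill $\Box$}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\A}{{\cal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{{\rm Ent}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf SURVIVAL OF A MARKOV CHAIN IN A SPARSE FIELD OF TRAPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill

\noindent{\bf ABSTRACT:}

\noindent
Pemantle and Volkov proved that fixed traps and traps resampled at every step
are equivalent for the question of almost sure trapping. We determine how the
two survival probabilities are related. For a uniformly transient Markov chain
in any sparse field, the logarithm of the survival probability among fixed traps
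is given, up to a factor $1\pm\eps$, by a variational formula: thin the field,
pay the entropy of the thinning, and treat what remains as resampled. The
formula needs no reversibility, translation invariance or scaling limit, and it
holds jointly with any event of the path. It extends the ``Swiss cheese''
survival asymptotics of van den Berg, Bolthausen and den Hollander to general
chains and inhomogeneous fields. We also show that the surviving path is close
in entropy to a mixture of Markov chains. For simple random walk on $\Z^d$,
$d\geq3$, with trap density $|x|^{-\alpha}$, $0<\alpha<2$, the two problems have
the same survival exponent if and only if $\alpha\geq 2/(d-1)$.
\vfill
\end{titlepage}

\section{Introduction and statement of results}

Throughout, $X_0,X_1,\ldots$ is a Markov chain on a countable set ${\cal S}$,
with law $\P_x$ when started at $x$ and with Greens function $g$. We are given
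finitely many nonempty sets $O_y\subseteq{\cal S}$, $y\in Y$, called
{\em obstacles}, and an intensity $\nu(y)\geq0$ for each. The main case is the
{\em site model}, where $Y\subseteq{\cal S}$ and $O_y=\{y\}$. We write
$\nu[f]=\sum_y\nu(y)f(y)$.

Fix a starting point $x_0$ and put $\P=\P_{x_0}$. Fix also an event $\A$ of
positive probability and a time $\tau\in\{0,1,\ldots,\infty\}$, both determined
by the path. The time $\tau$ need not be a stopping time.

\medskip
\noindent{\bf Quenched problem.} Independently of the others and of the chain,
each obstacle is declared a permanent trap with probability $1-e^{-\nu(y)}$. The
probability that $\A$ occurs and no trap is met by time $\tau$ is $e^{-\Psi}$,
where
$$\Psi=-\log\E[\one_\A e^{-S}],\qquad
S=\sum_y\nu(y)\one\{X_s\in O_y\mbox{ for some }s\leq\tau\}.$$

\noindent{\bf Annealed problem.} Let
$e_y(x)=\one\{x\in O_y\}\,\P_x(X_s\notin O_y\mbox{ for all }s\geq1)$. Given a
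{\em thinning} $a:Y\to[0,1]$, put
$$\nu_a(x)=\sum_y a(y)\nu(y)e_y(x).$$
In the site model this is $a(x)\nu(x)/g(x,x)$. At each step, independently, the
chain is killed with probability $1-e^{-\nu_a(X_s)}$. The probability of $\A$
and survival to time $\tau$ is $e^{-\tilde\Psi(a)}$, where
$$\tilde\Psi(a)=-\log\E[\one_\A e^{-\tilde S_a}],\qquad
\tilde S_a=\sum_{s\leq\tau}\nu_a(X_s).$$
Let $Q$ and $Q_a$ be the laws of the path conditioned on $\A$ and survival in
the two problems. The names follow Pemantle and Volkov (1998). Both
probabilities are averaged over the traps, and much of the literature calls the
first one annealed.

Pemantle and Volkov showed that, for an infinite field of sites and $g(x,x)$
bounded, one problem traps the chain almost surely exactly when the other does.
This leaves open the size of the survival probability, and there the two can
differ greatly. For a constant field on $\Z^d$ and $\tau=n$, the annealed cost
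is linear in $n$, while the quenched cost has order $n^{d/(d+2)}$ (Donsker and
Varadhan 1979). The reason is that a fixed field may happen to be thin in a
region that the chain then uses many times.

We show that for sparse fields this is the entire difference. The relative
entropy of Poisson intensities $a\nu$ with respect to $\nu$ is
$$H(a)=\nu[h(a)],\qquad h(t)=1-t+t\log t .$$
Define
$$\Gamma(a)=H(a)+\tilde\Psi(a),\qquad \Gamma=\min_a\Gamma(a).$$

\begin{defn}
The field is {\em $(K,c)$-sparse} if there are integers $k\geq1$, $N\geq3$ and
numbers $\gamma,\delta$ such that, for all $x\in{\cal S}$ and $y\in Y$,
\begin{align*}
\sum_{z\in O_y}g(x,z)&\leq K, &
\P_x(X_s\in O_y\mbox{ for some }s>k)&\leq\gamma,\\
\sum_{y':\,x\in O_{y'}}\nu(y')&\leq\delta, &
\Big|\bigcup_{y'}O_{y'}\Big|&\leq N,
\end{align*}
and
\begin{equation}\label{sparse}
k\delta\leq c,\qquad \gamma\log N\leq c.
\end{equation}
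\end{defn}

\begin{thm}\label{main}
For every $\eps>0$ and $K\geq1$ there is a $c>0$ such that the following hold
for every Markov chain, every $(K,c)$-sparse field, and all $x_0,\A,\tau$.

$(i)$ $\;|\Psi-\Gamma|\leq\eps(1+\Gamma)$.

$(ii)$ There are thinnings $a_i$ and weights $w_i\geq0$ summing to $1$ such that
$$\Ent\Big(Q\,\Big|\,\sum_iw_iQ_{a_i}\Big)+\sum_iw_i\big(\Gamma(a_i)-\Gamma\big)
\leq\eps(1+\Gamma),$$
where $\Ent$ denotes relative entropy.
\end{thm}

\noindent{\em Remarks:}

1. Suppose $\P_x(X_s=z)\leq Cs^{-d/2}$ for all $x,z$ and some $d>2$. In the site
model we may then take $\gamma=C'k^{1-d/2}$. Hence {\em every} field on $N$
sites with
\begin{equation}\label{polylog}
\max\nu\leq c'(\log N)^{-2/(d-2)}
\end{equation}
is $(K,c)$-sparse, for suitable $K$ and $c'>0$. For a finite-range walk on
$\Z^d$ run for $n$ steps, $\log N$ is of order $\log n$. General obstacles allow
traps of varying shapes. They also allow moving traps, which are fixed obstacles
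for the chain $(s,X_s)$.

2. When $\tau$ is deterministic and $\A$ is the whole space, $Q_a$ is a
time-inhomogeneous Markov chain, obtained by solving a linear equation. Part
$(ii)$ says that the self-interacting law $Q$ is close to a mixture of such
chains, with nearly optimal thinnings.

3. The closest earlier work concerns constant fields in Euclidean space.
Bolthausen (1990) and Sznitman (1990) extended the Donsker--Varadhan asymptotics
to densities that vanish more slowly than $n^{-2/d}$. Van den Berg, Bolthausen
and den Hollander (2001, 2005) solved the critical case for Brownian motion.
There the best strategy thins the field only partly, and the path covers a
``Swiss cheese''. Merkl and W\"uthrich (2001) treated scaled soft potentials, and
Phetpradap (2011) treated simple random walk. Saloff-Coste and Zheng (2013)
extended the Donsker--Varadhan theorem to operator-stable walks. These results
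rest on translation invariance and a scaling limit. On general graphs, Erschler
(2006) estimated the exponent for constant fields up to constant factors. We
know of no earlier sharp formula for general chains with inhomogeneous fields.

4. Cutting the path into pieces of small effect and applying concentration is an
idea of van den Berg, Bolthausen and den Hollander (2001). Reducing a Gibbs
measure to a variational problem through a small family of gradients is the
scheme of Chatterjee and Dembo (2016). We build that family by Maurey's method
of random sampling (see Pisier 1981).

\medskip
A bounded Greens function is not enough for Theorem~\ref{main}.

\medskip
{\bf Example 1}: Let $X_s=s$ and $\tau=n-1$, with intensity $\delta$ on each of
the first $n$ sites. Then $g(x,x)=1$ and $\Psi=\delta n$. The thinning
$a\equiv1/e$ gives $\Gamma\leq(1-1/e)\delta n$.

\medskip
The second theorem says when no thinning is worthwhile. It is a quantitative
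form of the equivalence proved by Pemantle and Volkov.

\begin{thm}\label{equiv}
For every $\eps>0$ and $K\geq1$ there is a $c>0$ such that, if the field is
$(K,c)$-sparse and $\gamma\tilde\Psi(1)\leq c$, then
$$|\Psi-\tilde\Psi(1)|\leq\eps\big(1+\tilde\Psi(1)\big).$$
\end{thm}

Section~2 contains the proofs. In Section~3 we evaluate $\Gamma$ for symmetric
chains and treat the radially decaying fields on $\Z^d$ studied by den
Hollander, Menshikov and Volkov (1995). These fields show that the additional
condition in Theorem~\ref{equiv} has the correct order.

\section{Proofs of Theorems \ref{main} and \ref{equiv}}

Put $\Phi_a=H(a)+\tilde S_a$, so that
$\Gamma(a)=-\log\E[\one_\A e^{-\Phi_a}]$. We will use the identity
\begin{equation}\label{legendre}
\min_{0\leq a\leq1}\,\{h(a)+at\}=1-e^{-t}\qquad(t\geq0),
\end{equation}
in which the minimum is attained at $a=e^{-t}$.

The idea is as follows. We cut the path into epochs, each of which meets a small
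total intensity and has a small chance of meeting any given obstacle. If these
chances add up to $L(y)$, then $S$ should be close to $\nu[1-e^{-L}]$, and the
right thinning is $e^{-L}$. There are two difficulties: $L$ depends on the
entire path, and there may be far more epochs than the size of $S$ would
suggest. We meet the first by estimating $L$ from a sample of epochs small
enough for a union bound. We meet the second by discarding an obstacle as soon
as its estimate is large.

\begin{lem}\label{path}
Let $0<\eps\leq2/5$ and $K\geq1$. If $c$ is small enough in terms of $\eps$ and
$K$, then for every $(K,c)$-sparse field there are countably many deterministic
thinnings $a_\sigma$ and numbers $\ell(\sigma)\geq0$, with
$\sum_\sigma e^{-\ell(\sigma)}\leq e^\eps$, that have the following property.
For each thinning $a$ there is a random variable $D\geq0$ with
$\E e^{D/\eps}\leq e^5$ such that, almost surely,
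\begin{align}
S&\leq(1+\eps)\Phi_a+D,\label{path1}\\
\Phi_{a_\sigma}+\ell(\sigma)&\leq(1+\eps)S+D\quad\mbox{for some }\sigma.
\label{path2}
\end{align}
\end{lem}

\noindent{\sc Proof:} Set
$$\beta=\frac\eps4,\quad U=\log\frac1\beta,\quad
\eta=\frac{\beta}{10K(U+2)},\quad b=\eta^2,\quad
\kappa=\sqrt c,\quad\rho=\frac{\sqrt c}{\log N}.$$
Then $U>1$ and $\gamma/\rho\leq\kappa$. Take $c$ so small that
\begin{equation}\label{const}
k\delta+2b\gamma\leq\eta b,\qquad
2e^U\sqrt\kappa+6\kappa\leq\eta,\qquad
\rho\Big(1+\log\frac{N+1}{\rho^2}\Big)\leq\eta b.
\end{equation}
This is possible by~(\ref{sparse}), since the last left-hand side is
$O(\sqrt c\log(1/c))$ uniformly in $N\geq3$.

\medskip
\noindent{\em Step 1: one epoch.} Let $A\subseteq Y$ be a set of {\em active}
obstacles. The {\em load} at a state $x$ is
$\sum_{y\in A}\nu(y)\one\{x\in O_y\}$. Let $T$ be the first $t\geq1$ at which
the loads at $X_1,\ldots,X_t$ add up to at least $b$, with $T=\infty$ if there
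is none. The times $1\leq s\leq T$ form an {\em epoch}. Its total load $Z^*$ is
at most $b+\delta\leq2b$. Define
$$\xi(y)=\one\{y\in A,\ X_s\in O_y\mbox{ for some }k<s\leq T\},\qquad
\pi_{x,A}(y)=\E_x\xi(y).$$
Then
\begin{equation}\label{small}
\pi_{x,A}\leq\gamma,\qquad\nu[\xi]\leq2b,\qquad\nu[\pi_{x,A}]\leq2b .
\end{equation}
For $f:Y\to[0,1]$ put
$Z^f=\sum_{s=1}^T\sum_{y\in A}f(y)\nu(y)e_y(X_s)$, so that $0\leq Z^f\leq Z^*$.
We claim that
\begin{equation}\label{means}
\big|\E_xZ^f-\nu[f\pi_{x,A}]\big|\leq\eta b,\qquad
\E_xZ^*\leq K\big(\nu[\pi_{x,A}]+\eta b\big).
\end{equation}

The obstacles met at any $k$ times have total intensity at most $k\delta$. Also,
from the first visit to an obstacle on, the chain visits it at most $K$ times in
expectation. These two facts give the second inequality.

For the first, the Markov property shows that $\E_x\sum_{s=1}^Te_y(X_s)$ is the
probability that the last visit to $O_y$ falls in the epoch. For $y\in A$,
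compare this event with $\{\xi(y)=1\}$. If only the former occurs, then $O_y$ is
met at one of the times $1,\ldots,k$. This contributes at most $k\delta$.

If only the latter occurs, then $O_y$ is met at a time $s\in[1,T]$ and again
after $T$. The case $s>T-k$ contributes at most $k\delta$. In the case
$s\leq T-k$, the chain visits $O_y$ more than $k$ steps after $s$. Summing over
$s$ and using the Markov property, this case contributes at most
$\gamma\E_xZ^*\leq2b\gamma$. Now~(\ref{const}) gives~(\ref{means}).

\medskip
\noindent{\em Step 2: codes.} A {\em code} is a finite, possibly empty, list
$\sigma=((j_1,x_1),\ldots,(j_m,x_m))$ with $1\leq j_1<\cdots<j_m$ and
$x_i\in\{x_0\}\cup\bigcup_yO_y$. Put
$$\ell(\sigma)=m\log\frac{N+1}{\rho^2}+\rho j_m,$$
with $\ell=0$ for the empty code. Summing over the $x_i$ and the gaps between
the $j_i$, and using $\sum_{t\geq1}e^{-\rho t}\leq1/\rho$, we get
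$\sum_\sigma e^{-\ell(\sigma)}\leq\sum_m\rho^m\leq e^\eps\leq2$.

A code defines the following deterministic objects. Start with $\hat L_0=0$. For
$j\geq1$ let
$$A_j=\{y:\hat L_{j-1}(y)<U\},\qquad\hat L_j=\hat L_{j-1}+\hat\pi_j,$$
where $\hat\pi_j=\rho^{-1}\pi_{x,A_j}$ if $(j,x)$ is in the code, and
$\hat\pi_j=0$ if the code has no entry with index $j$. Let $\hat L$ be the final
value of $\hat L_j$, and put
$$a_\sigma=e^{-\hat L}\,\one\{\hat L<U\}.$$
We have $\hat\pi_j\leq\kappa\leq1$, and $\hat\pi_j$ vanishes off $A_j$, so
$\hat L\leq U+1$. Below, $\phi$ denotes either $e^{-\hat L}$ or $a_\sigma$. In
both cases
\begin{equation}\label{phi}
0\leq\phi\leq e^{-\hat L},\qquad(1-\phi)^2\leq\hat L .
\end{equation}

The code also cuts the path into epochs. Put $T_0=0$. If $T_{j-1}<\infty$, let
$(T_{j-1},T_j]$ be the epoch that starts from $X_{T_{j-1}}$ with active set
$A_j$. Write $\xi_j,Z_j^f,Z_j^*$ for its variables, and put
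$\pi_j=\pi_{X_{T_{j-1}},A_j}$. If $T_{j-1}=\infty$, set $T_j=\infty$ and let all
these variables be zero. Finally let
$$V_j=\prod_{i\leq j}(1-\xi_i),\qquad
u_j=V_{j-1}\,e^{\hat L_{j-1}}\,\one_{A_j}.$$
Then $0\leq u_j\leq e^U$ and $\phi u_j\leq1$.

\medskip
\noindent{\em Step 3: martingales.} Fix $a$. For each code consider the five
sequences, indexed by $j$,
$$\nu[e^{-\hat L}u_j\xi_j],\qquad\nu[a_\sigma u_j\xi_j],\qquad
Z_j^a,\qquad Z_j^{a_\sigma},\qquad Z_j^* .$$
Their terms lie in $[0,2b]$. From the $j$th term subtract its conditional mean
given the path up to $T_{j-1}$, and let $M_j$ be the partial sums. For the first
two sequences the conditional mean is $\nu[\phi u_j\pi_j]$. For the others it is
controlled by~(\ref{means}).

By Hoeffding's lemma and $b=\eta^2$, the process
$\exp\{2\eta^{-1}(\pm M_j-\eta bj)\}$ is a supermartingale starting at $1$. Its
supremum exceeds $t$ with probability at most $1/t$, so the square root of its
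supremum has mean at most $2$. Let
$$D_0=\sup\{|M_j|-\eta bj-\ell(\sigma)\},$$
where the supremum is over all codes, the five sequences, and all $j\geq0$. Then
$D_0\geq0$, and
\begin{equation}\label{D0}
\E e^{D_0/\eta}\leq5\cdot2\cdot2\sum_\sigma e^{-\ell(\sigma)}\leq40 .
\end{equation}
The bound $|M_j|\leq D_0+\eta bj+\ell(\sigma)$ holds for all codes and all $j$
at once. We may therefore apply it to a code and an index chosen after seeing
the path.

\medskip
\noindent{\em Step 4: sampling a code.} Fix a path that visits the obstacles
finitely often, as almost every path does. From now on $S,\Phi_a,D_0$ and $\tau$
are constants.

Toss independent coins $\zeta_1,\zeta_2,\ldots\in\{0,1\}$ with mean $\rho$, and
write $\langle\cdot\rangle$ for the average over the coins. We build a code and
its epochs together. The entries with index less than $j$ determine $A_j$, and
hence $T_j$. Enter $(j,X_{T_{j-1}})$ in the code if and only if $\zeta_j=1$.
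Stop after $J$, the first $j\geq1$ with $T_j\geq\tau$. The result is a code,
because every finite epoch ends inside an obstacle. Each epoch before the $J$th
has load at least $b$, so $J$ is bounded.

For $j\leq J$ we have $\hat\pi_j=\zeta_j\pi_j/\rho$. The event $\{J\geq j\}$ and
the functions $\pi_j,u_j$ depend only on $\zeta_1,\ldots,\zeta_{j-1}$. Put
$L=\sum_{j\leq J}\pi_j$ and $W=b\langle J\rangle$. By~(\ref{const})
and~(\ref{small}),
\begin{equation}\label{wald}
\langle\hat L\rangle=\langle L\rangle,\qquad
\nu[\langle L\rangle]\leq2W,\qquad
\langle\ell(\sigma)\rangle\leq\eta W,\qquad
\langle|M_J|\rangle\leq D_0+2\eta W.
\end{equation}

For each $y$, the sum $m(y)=\sum_{j\leq J}u_j(y)(\hat\pi_j(y)-\pi_j(y))$ is a
stopped martingale in the coins. It has mean zero, and its variance is at most
$$e^{2U}\rho^{-1}\Big\langle\sum_{j\leq J}\pi_j(y)^2\Big\rangle
\leq e^{2U}\kappa\langle L(y)\rangle .$$
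Thus $\langle\phi m\rangle=\langle(\phi-1)m\rangle$. By Cauchy--Schwarz
and~(\ref{phi}), this has absolute value at most
$e^U\sqrt\kappa\,\langle L(y)\rangle$. Summing over $y$,
\begin{equation}\label{coin}
\Big|\Big\langle\sum_{j\leq J}\nu[\phi u_j(\hat\pi_j-\pi_j)]\Big\rangle\Big|
\leq2e^U\sqrt\kappa\,W .
\end{equation}
The same argument applies with $u_j$ replaced by $1$.

We draw three consequences. First, telescoping gives
$$V_Je^{\hat L}-1=\sum_{j\leq J}u_j\big((1-\xi_j)e^{\hat\pi_j}-1\big)
=\sum_{j\leq J}u_j\big((\hat\pi_j-\pi_j)+(\pi_j-\xi_j)+r_j\big),$$
where $|r_j|\leq\kappa\hat\pi_j+2\kappa\xi_j$. Multiply by $\phi\nu$, sum over
$y$, and average. The first term is bounded by~(\ref{coin}). The second is
$-\langle M_J\rangle$ for one of our martingales. The third is at most
$6\kappa W$ in absolute value. Therefore
\begin{equation}\label{A}
\big|\big\langle\nu[\phi V_Je^{\hat L}]-\nu[\phi]\big\rangle\big|
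\leq D_0+3\eta W .
\end{equation}

Second, let $f$ be $a$ or $a_\sigma$. By~(\ref{means}) and~(\ref{wald}), the
averages of $\sum_{j\leq J}Z_j^f$ and $\nu[fL]$ differ by at most $D_0+3\eta W$.
Replacing $L$ by $\hat L$ changes nothing when $f=a$. When $f=a_\sigma$ it
changes the average by at most $\eta W$, by~(\ref{coin}) with $u_j$ replaced by
$1$. Hence
\begin{equation}\label{B}
\Big|\Big\langle\sum_{j\leq J}Z_j^f-\nu[f\hat L]\Big\rangle\Big|
\leq D_0+4\eta W .
\end{equation}

Third, $b(J-1)\leq\sum_{j\leq J}Z_j^*$, so~(\ref{means}) and~(\ref{wald}) give
$$W\leq b+K\langle\nu[\hat L]\rangle+D_0+(K+2)\eta W.$$
Put $\hat S=\langle\nu[1-e^{-\hat L}]\rangle$. Since $\hat L\leq U+1$ and
$t\leq(1+t)(1-e^{-t})$, we have $\hat L\leq(U+2)(1-e^{-\hat L})$. As
$(K+2)\eta\leq1/2$, it follows that $W\leq2b+2D_0+2K(U+2)\hat S$. By the choice
of $\eta$,
\begin{equation}\label{C}
\Delta:=D_0+5\eta W+2b\;\leq\;D_1+\beta\hat S,\qquad
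\mbox{where }D_1=2D_0+3b .
\end{equation}

\medskip
\noindent{\em Step 5: conclusion.} If $V_J(y)=0$, then $O_y$ is met by time
$\tau$ or else $\xi_J(y)=1$. So $\nu[1-V_J]\leq S+2b$, and~(\ref{A}) with
$\phi=e^{-\hat L}$ gives
\begin{equation}\label{i1}
\hat S\leq S+\Delta .
\end{equation}

Next, $\sum_{j\leq J}Z_j^a\leq\tilde S_a+2b$, and
$1-e^{-\hat L}\leq h(a)+a\hat L$ by~(\ref{legendre}). So~(\ref{B}) with $f=a$
gives
\begin{equation}\label{i2}
\hat S\leq\Phi_a+\Delta .
\end{equation}

An obstacle with $\hat L(y)<U$ is active in every epoch. If it is met by time
$\tau$, then either $V_J(y)=0$, or it is met at time $0$, or it is met in the
first $k$ steps of an epoch. Thus
$$S\leq\nu[1-a_\sigma V_Je^{\hat L}]+\delta+k\delta J.$$
Since $1-a_\sigma\leq(1-e^{-\hat L})/(1-\beta)$, inequality~(\ref{A}) with
$\phi=a_\sigma$ gives
\begin{equation}\label{i3}
S\leq\hat S/(1-\beta)+\Delta .
\end{equation}

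Finally, $a_\sigma$ is supported on obstacles that are always active, so
$\tilde S_{a_\sigma}\leq\delta+\sum_{j\leq J}Z_j^{a_\sigma}$. Moreover
$h(a_\sigma)+a_\sigma\hat L=1-a_\sigma$, whether or not $\hat L<U$.
So~(\ref{B}) with $f=a_\sigma$ and~(\ref{wald}) give
\begin{equation}\label{i4}
\langle\Phi_{a_\sigma}+\ell(\sigma)\rangle\leq\hat S/(1-\beta)+\Delta .
\end{equation}

By~(\ref{C}), (\ref{i1}) and~(\ref{i2}),
$\hat S\leq(\min\{S,\Phi_a\}+D_1)/(1-\beta)$. For $\beta\leq1/10$ we have
$(1-\beta)^{-2}+\beta(1-\beta)^{-1}\leq1+4\beta$. Therefore the common
right-hand side of~(\ref{i3}) and~(\ref{i4}) is at most
$$(1+\eps)\min\{S,\Phi_a\}+3D_1 .$$
Some code does at least as well as the average in~(\ref{i4}). This
proves~(\ref{path1}) and~(\ref{path2}) with $D=3D_1=6D_0+9b$. Since
$D/\eps\leq D_0/\eta+1$, the bound~(\ref{D0}) gives
$\E e^{D/\eps}\leq40e<e^5$. $\Cox$

\begin{lem}\label{holder}
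If $F,G,D\geq0$ are random variables with $F\leq(1+\eps)G+D$, then
$$-\log\E[\one_\A e^{-F}]\leq-(1+\eps)\log\E[\one_\A e^{-G}]
+\eps\log\E e^{D/\eps}.$$
\end{lem}

\noindent{\sc Proof:} Apply H\"older's inequality, with exponents $1+\eps$ and
$(1+\eps)/\eps$, to
$\one_\A e^{-G}\leq(\one_\A e^{-F})^{1/(1+\eps)}e^{D/(1+\eps)}$. $\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{main}: We may assume $\eps\leq2/5$. Apply
Lemma~\ref{path} with a thinning $a$ that attains $\Gamma$. By~(\ref{path1}) and
Lemma~\ref{holder},
\begin{equation}\label{upper}
\Psi\leq(1+\eps)\Gamma+5\eps .
\end{equation}

Now let $\sigma=\sigma(X)$ be the first code, in a fixed enumeration, that
satisfies~(\ref{path2}). Let $(w_\sigma)$ be its distribution under $Q$, and put
$\bar Q=\sum_\sigma w_\sigma Q_{a_\sigma}$. The densities of $Q$ and $Q_a$ with
respect to $\P$ are $\one_\A e^{\Psi-S}$ and $\one_\A e^{\Gamma(a)-\Phi_a}$.
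Keeping only the term $\sigma(X)$ of the mixture, we get, $Q$-almost surely,
\begin{align*}
\log\frac{dQ}{d\bar Q}+\Gamma(a_\sigma)
&\leq\Psi-S+\Phi_{a_\sigma}-\log w_\sigma\\
&\leq\Psi+\eps\Big(S+\frac D\eps\Big)+\log\frac{e^{-\ell(\sigma)}}{w_\sigma}.
\end{align*}
Take expectations under $Q$. By Jensen's inequality the last term has mean at
most $\log\sum_\sigma e^{-\ell(\sigma)}\leq\eps$, and
$$\E_Q[S+D/\eps]\leq\log\E_Qe^{S+D/\eps}\leq\Psi+5 .$$
Hence
\begin{equation}\label{lower}
\Ent(Q\,|\,\bar Q)+\sum_\sigma w_\sigma\Gamma(a_\sigma)\leq(1+\eps)\Psi+6\eps .
\end{equation}
The left-hand side is at least $\Gamma$. Both assertions follow
from~(\ref{upper}) and~(\ref{lower}) on replacing $\eps$ by $\eps/13$. $\Cox$

\medskip
The next example shows that the number of sites cannot be left out of the
hypotheses.

\medskip
{\bf Example 2}: From a root, let the chain jump to the origin of one of $m$
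copies of $\Z^3$, chosen uniformly, and then take $n$ steps of simple random
walk. Put intensity $\delta\leq1$ on the sites it can reach in these copies. The
parameters $K,k,\gamma,\delta$ may be chosen independently of $m$ and $n$.
Confining the walk to a ball of radius $n^{1/5}$ shows that $\Psi=O(n^{3/5})$,
for every $m$. An optimal thinning has $H(a)\leq\tilde\Psi(1)$, so it is close to
$1$ on all but boundedly many copies. Thus, as $m\to\infty$, $\Gamma$ tends to
$\tilde\Psi(1)$, which is linear in $n$.

\medskip
\noindent{\sc Proof of Theorem}~\ref{equiv}: Assume $\eps\leq1/2$. Let $a$ attain
$\Gamma$, and put $A=\{y:a(y)<1-\eps\}$. Since $h(t)\geq(1-t)^2/2$ on $[0,1]$
and $H(a)\leq\Gamma\leq\tilde\Psi(1)$, we have
$\nu[\one_A]\leq2\tilde\Psi(1)/\eps^2$.

Let $D=\sum_{s\geq0}\nu_{\one_A}(X_s)$. Then
$\tilde S_1\leq(1+2\eps)\tilde S_a+D$. Decomposing according to the last visit
to each obstacle, we find for every $x$ that
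$$\E_xD=\sum_{y\in A}\nu(y)\P_x(X\mbox{ meets }O_y)
\leq(k+1)\delta+\gamma\nu[\one_A]\leq2c+\frac{2c}{\eps^2}.$$
This is at most $\eps$ if $c$ is small. The Markov property then gives
$\E D^m\leq m!\,\eps^m$ (this is Khas'minskii's argument), so
$\E e^{D/(2\eps)}\leq2$. By Lemma~\ref{holder},
$$\Gamma\leq\tilde\Psi(1)\leq(1+2\eps)\Gamma+2\eps.$$
Combine this with Theorem~\ref{main} and decrease $\eps$. $\Cox$

\section{Symmetric chains and radially decaying fields}

From now on we work in the site model, with $\tau=n$. For a symmetric transition
matrix $p$, write
${\cal E}(f)=\frac12\sum_{x,z}p(x,z)(f(x)-f(z))^2$. Given a finite set $B$, let
$$\Lambda=\min\Big\{{\cal E}(f)+\sum_x\nu(x)\big(1-e^{-f(x)^2/g(x,x)}\big):\;
{\rm supp}\,f\subseteq B,\ \sum_xf(x)^2=n\Big\}.$$
Let $\Psi^*$ be the minimum of $\Psi$ over starting points in $B$, where $\A$ is
the event of staying in $B$ up to time $n$.

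\begin{thm}\label{sym}
For every $\eps>0$ and $K\geq1$ there is a $c>0$ with the following property. If
$p$ is symmetric, the field on $Y=B$ is $(K,c)$-sparse, and $\Lambda\leq cn$,
then
$$|\Psi^*-\Lambda|\leq\eps(1+\Lambda)+\log N .$$
\end{thm}

\noindent{\sc Proof:} Fix $a$, and let $r$ be the Perron eigenvalue of the
symmetric matrix $e^{-\nu_a(x)/2}p(x,z)e^{-\nu_a(z)/2}$ on $B$. By
Cauchy--Schwarz, $e^{-\tilde\Psi(a)}\leq\sqrt N\,r^n$ for every starting point.
The matrix $p(x,z)e^{-\nu_a(z)}$ on $B$ has a nonnegative eigenvector with
eigenvalue $r$. Starting where this eigenvector is largest gives
$e^{-\tilde\Psi(a)}\geq e^{-\delta}r^n$. By Rayleigh's formula,
$$1-r=\min_f\frac{{\cal E}(f)+\sum(e^{\nu_a}-1)f^2}{\sum e^{\nu_a}f^2},$$
with $f$ supported in $B$. This is within a factor $e^\delta$ of
$$\lambda_a=\min_f\frac{{\cal E}(f)+\sum\nu_af^2}{\sum f^2}.$$

Minimizing first over $a$ and using~(\ref{legendre}), we get
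$\min_a\{H(a)+n\lambda_a\}=\Lambda$. For every $a$ we have
$-\log r\geq e^{-\delta}\lambda_a$. For the minimizing $a$ we have
$\lambda_a\leq c$, so $-\log r\leq(1+O(c))\lambda_a$. Hence the minimum of
$\Gamma$ over starting points lies between $e^{-\delta}\Lambda-\frac12\log N$
and $(1+O(c))\Lambda+\delta$. Apply Theorem~\ref{main}. $\Cox$

\medskip
Now let $X$ be simple random walk on $\Z^d$, $d\geq3$, started at the origin, and
let $g=g(0,0)$. Take
$$\nu(x)=\theta(1+|x|)^{-\alpha},\qquad\theta>0,\quad0<\alpha<2 .$$
These fields trap the walk almost surely, by the integral test of den Hollander,
Menshikov and Volkov (1995). Write $\Psi_n$ and $\tilde\Psi_n$ for $\Psi$ and
$\tilde\Psi(1)$ when $\A$ is the whole space. Only sites within distance $n$
matter, so $\log N=O(\log n)$.

\begin{thm}\label{radial}
There is a constant $I\in(0,\infty)$ such that
$\tilde\Psi_n\sim I\,n^{(2-\alpha)/(2+\alpha)}$. Furthermore:

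$(i)$ if $\alpha>2/(d-1)$, then $\Psi_n\sim\tilde\Psi_n$;

$(ii)$ if $\alpha\leq2/(d-1)$, then $\Psi_n$ is bounded above and below by
constant multiples of $n^\chi$, where
$$\chi=\frac{d(2-\alpha)}{2(d+2)-\alpha(d-2)} .$$
The exponent $\chi$ is less than $(2-\alpha)/(2+\alpha)$, except at
$\alpha=2/(d-1)$, where they are equal.
\end{thm}

\noindent{\sc Proof:} Here $C$ and $c_1,c_2,\ldots$ denote positive constants
depending on $d,\alpha,\theta$. Let $\tau_R$ be the first time that the first
coordinate is at least $R$. We claim that, for $R\geq1$,
\begin{equation}\label{escape}
\E\exp\Big(-\sum_{s\leq\tau_R}\nu(X_s)\Big)\geq\exp(-CR^{1-\alpha/2}).
\end{equation}
Suppose the first coordinate has a large value $t$. With probability bounded
below, it increases by $t^{\alpha/2}$ within $t^\alpha$ steps, without dropping
below $t/2$. Such a stage adds at most $4\theta$ to the sum. Passing $R$ takes
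$O(R^{1-\alpha/2})$ stages, which proves~(\ref{escape}).

\medskip
\noindent{\em The annealed problem.} Put $L=n^{2/(2+\alpha)}$ and
$v=L^2/n=nL^{-\alpha}$. Since $\sqrt n\ll L\ll n$, the paths
$t\mapsto X_{\lfloor nt\rfloor}/L$ satisfy a large deviation principle in the
uniform norm, with speed $v$ and good rate function
$\frac d2\int_0^1|\varphi'|^2$ (Mogul'skii 1976). For $r>0$, let
$\tilde\Psi_n^r$ be the annealed cost of the capped field
$\nu^r=\min\{\nu,\theta(rL)^{-\alpha}\}$. By Varadhan's lemma,
$$\frac{\tilde\Psi_n^r}{v}\to I_r=\min_{\varphi(0)=0}\int_0^1\Big(
\frac d2|\varphi'|^2+\frac\theta g\max\{|\varphi|,r\}^{-\alpha}\Big)\,dt .$$
Replacing $\varphi$ by $|\varphi|$, we may take the minimizer to be real and
nonnegative. As $r\downarrow0$, $I_r$ increases to a limit $I>0$, and the choice
$\varphi(t)=t^{2/(2+\alpha)}$ shows that $I<\infty$.

Clearly $\tilde\Psi_n\geq\tilde\Psi_n^r$. For the reverse bound, run the walk
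until $\tau_{2rL}$. For $n$ further steps, require the increment of the first
coordinate to stay within $rL$ of $L\varphi(s/n)$, where $\varphi$ is the
minimizer. During these steps $|X|\geq L(r+\varphi)$. By~(\ref{escape}) and the
large deviation lower bound,
$\limsup\tilde\Psi_n/v\leq Cr^{1-\alpha/2}+I_r$. Hence $\tilde\Psi_n\sim Iv$.

\medskip
\noindent{\em Part $(i)$.} Delete the field within distance $(\log n)^{C}$ of the
origin. This changes $S$ by at most a power of $\log n$. For large $C$ the
remaining field satisfies~(\ref{polylog}) once $n$ is large, whatever the value
of $c'$. Theorem~\ref{main} with $a\equiv1$ gives
$\Psi_n\leq(1+o(1))\tilde\Psi_n$.

For the capped field with $r$ fixed, $\delta$ has order $v/n$. Taking
$k=\lfloor c/\delta\rfloor$ gives
$$\gamma\tilde\Psi_n^r=O\big((v/n)^{d/2-1}\,v\big).$$
This tends to zero when $v\ll n^{1-2/d}$, that is, when $\alpha>2/(d-1)$.
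Theorem~\ref{equiv} then gives $\Psi_n\geq(1-o(1))I_rv$. Let $r\downarrow0$.

\medskip
\noindent{\em Part $(ii)$.} Redefine $L$ by $L^{1-\alpha/2}=n^\chi$, and put
$R=L^{(2+\alpha)/(2d)}$. Then $R\ll L$ and
$$L^{-\alpha}R^d=n/R^2=n^\chi .$$
Let the walk run until $\tau_L$, and then stay for $n$ steps in the ball of
radius $R$ about its position. By~(\ref{escape}), the first stage costs at most
$Cn^\chi$. The ball has total intensity at most $CL^{-\alpha}R^d$, and the walk
stays in it with probability at least $e^{-Cn/R^2}$. Thus $\Psi_n\leq Cn^\chi$.

For the lower bound, replace $\nu$ by the smaller field that equals
$\nu_0=c_1L^{-\alpha}$ on the box $B=[-L,L]^d$ and vanishes elsewhere.

First consider paths that stay in $B$. Here $\Lambda=O(n/L^2+\nu_0n)=o(n)$, so
Theorem~\ref{sym} applies. Let $f$ attain $\Lambda$. If half of $\sum f^2$ comes
from $\{|f|\leq2\}$, then $\Lambda\geq c_2\nu_0n$. Since $\alpha\leq2/(d-1)$,
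this is at least $c_3n^\chi$. Otherwise $u=(|f|-1)_+$ has $\sum u^2\geq n/8$ and
is supported on at most $C\Lambda/\nu_0$ sites. The Faber--Krahn inequality
${\cal E}(u)\geq c_4|{\rm supp}\,u|^{-2/d}\sum u^2$ then gives
$$\Lambda\geq c_5\,\nu_0^{2/(d+2)}n^{d/(d+2)}\geq c_6n^\chi .$$
In either case, the probability of surviving in $B$ is at most $e^{-c_7n^\chi}$
for large $n$.

Now consider paths that leave $B$ by time $n$. Let $w=\lceil\nu_0^{-1/2}\rceil$.
For each $j\geq1$ with $(3j+1)w\leq L$, follow the walk from its first visit to
$\{\|x\|_\infty=3jw\}$ until it has moved distance $w$ in the supremum norm.
These pieces lie in disjoint subsets of $B$, and they end before the walk leaves
$B$. Up to translation they are independent and identically distributed. With
probability bounded below, a piece lasts at least $w^2$ steps and visits at
least $c_8w^2$ sites; this follows from the invariance principle and the law of
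large numbers for the range (Dvoretzky and Erd\H os 1951). So the probability of
surviving and leaving $B$ is at most $e^{-c_9L/w}\leq e^{-c_{10}n^\chi}$.
$\Cox$

\medskip
\noindent{\em Remarks:}

5. Consider a symmetric, irreducible, finite-range walk on a group of polynomial
growth of degree $d\geq3$. The heat kernel bound in Remark~1 holds by a theorem
of Varopoulos. Take $\nu$ constant, and let $B$ be the set of sites within $n$
steps of the origin. By transitivity, $e^{-\Psi^*}$ is the probability of
surviving to time $n$. Theorem~\ref{sym} then gives a single formula for all
densities $\nu=o((\log n)^{-2/(d-2)})$. On $\Z^d$, with $\nu$ of order
$n^{-2/d}$, $\Lambda$ is the lattice form of the variational problem of van den
Berg, Bolthausen and den Hollander.

6. At $\alpha=2/(d-1)$, the quantity $\gamma\tilde\Psi_n^r$ in the proof of
part~$(i)$ has order one. For smaller $\alpha$ the two problems have different
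exponents. In this sense the condition in Theorem~\ref{equiv} is sharp.

7. We have not evaluated the constant in Theorem~\ref{radial}$(ii)$.
Theorem~\ref{main} does not cover recurrent chains or intensities of order one,
and it concerns the probability averaged over the traps.

\section*{References}

\begin{list}{}{\leftmargin 2em \itemindent -2em \itemsep 0pt}
\item van den Berg, M., Bolthausen, E. and den Hollander, F. (2001). Moderate
deviations for the volume of the Wiener sausage. {\em Ann. of Math.} {\bf 153},
355--406.
\item van den Berg, M., Bolthausen, E. and den Hollander, F. (2005). Brownian
survival among Poissonian traps with random shapes at critical intensity.
{\em Probab. Theory Related Fields} {\bf 132}, 163--202.
\item Bolthausen, E. (1990). On the volume of the Wiener sausage.
{\em Ann. Probab.} {\bf 18}, 1576--1582.
\item Chatterjee, S. and Dembo, A. (2016). Nonlinear large deviations.
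{\em Adv. Math.} {\bf 299}, 396--450.
\item Donsker, M. and Varadhan, S. R. S. (1979). On the number of distinct sites
visited by a random walk. {\em Comm. Pure Appl. Math.} {\bf 32}, 721--747.
\item Dvoretzky, A. and Erd\H os, P. (1951). Some problems on random walk in
space. {\em Proc. Second Berkeley Symp.}, 353--367.
\item Erschler, A. (2006). Isoperimetry for wreath products of Markov chains and
multiplicity of selfintersections of random walks. {\em Probab. Theory Related
Fields} {\bf 136}, 560--586.
\item den Hollander, F., Menshikov, M. and Volkov, S. (1995). Two problems about
random walk in a random field of traps. {\em Markov Process. Related Fields}
{\bf 1}, 185--202.
\item Merkl, F. and W\"uthrich, M. (2001). Annealed survival asymptotics for
Brownian motion in a scaled Poissonian potential. {\em Stochastic Process.
Appl.} {\bf 96}, 191--211.
\item Mogul'skii, A. (1976). Large deviations for trajectories of
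multi-dimensional random walks. {\em Theory Probab. Appl.} {\bf 21}, 300--315.
\item Pemantle, R. and Volkov, S. (1998). Markov chains in a field of traps.
{\em J. Theoret. Probab.} {\bf 11}, 561--569.
\item Phetpradap, P. (2011). {\em Intersections of random walks}. Ph.D. thesis,
University of Bath.
\item Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey.
{\em S\'eminaire d'Analyse Fonctionnelle 1980--81}, \'Ecole Polytechnique.
\item Saloff-Coste, L. and Zheng, T. (2013). Large deviations for stable like
random walks on $\Z^d$ with applications to random walks on wreath products.
{\em Electron. J. Probab.} {\bf 18}.
\item Sznitman, A.-S. (1990). Long time asymptotics for the shrinking Wiener
sausage. {\em Comm. Pure Appl. Math.} {\bf 43}, 809--820.
\end{list}

\end{document}
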